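\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\St}{\mathbb S}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\ff}{\mathfrak f}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title[Sharp exclusion estimates and the planar Anderson model]
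{Sharp gradient and cumulant bounds for the exclusion process and the
parabolic Anderson model on the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the parabolic Anderson model whose potential is a diffusively rescaled
symmetric simple exclusion process. Erhard, Hairer and Xu derived its scaling
limit on the two-dimensional torus from a bound on the cumulants of the exclusion
process, which rests in turn on a gradient estimate for $k$ labelled particles.
We improve all three results. The gradient estimate holds with the optimal
exponent in every dimension, and in total variation it holds with an absolute
constant, independent of $k$. The joint cumulants obey a sharp spanning tree
bound, in every dimension and for every product initial law. The scaling limit
holds on the whole plane, for measure-valued initial data, and with convergence
of all moments.
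\end{abstract}

\maketitle

\section{Introduction}

Let $\St$ be either the torus $(\Z/n\Z)^d$ with $n\ge3$ or the lattice $\Z^d$, in
which case we put $n=\infty$. The parabolic Anderson model with exclusion
interaction is the equation
\[
 \partial_tu(t,x)=\Delta u(t,x)-\xi(t,x)u(t,x),\qquad x\in\St,\ t\ge0 .
\]
Here $\Delta f(x)=\sum_{y\sim x}[f(y)-f(x)]$, and $\xi$ is the symmetric simple
exclusion process on $\{0,1\}^\St$, with generator
\[
 LF=\sum_e\nabla_eF,\qquad \nabla_eF(\eta)=F(\eta\circ\sigma^e)-F(\eta).
\]
The sum is over unoriented nearest-neighbour bonds, and $\sigma^e$ transposes the
endpoints of $e$.

Take $d=2$ and start $\xi$ from the Bernoulli measure $\nu_\rho$, $\rho\in(0,1)$.
Put $\chi=\rho(1-\rho)$ and $\eps=2^{-N}$. The field
$\zeta^N(t,x)=\eps^{-1}[\xi(t/\eps^2,x/\eps)-\rho]$ converges to the stationary
Ornstein--Uhlenbeck process $Y$, the centred Gaussian field whose covariance is
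$\chi$ times the kernel of $e^{|t-s|\Delta}$ on $\R^2$ \cite{Rav92}. Since $Y$ is
too rough to multiply the solution, a diverging constant has to be inserted in the
equation. Let $\Delta_N$ be $\eps^{-2}$ times the discrete Laplacian of $\eps\Z^2$,
and let $q^N_t(x)=\eps^{-2}p_{t/\eps^2}(x/\eps)$, where $p_t$ is the heat kernel of
$\Z^2$. We consider
\begin{equation}\label{eq:PAM}
 \partial_tu^N=\Delta_Nu^N-(\zeta^N+C_N)u^N,\qquad u^N(0)=u_0^N,\qquad
 C_N=\chi\int_0^1q^N_{2s}(0)\,ds .
\end{equation}

Two objects govern the analysis of \eqref{eq:PAM}. The first is the joint cumulant
$\E_c\{\xi(z_i)\}_{i\le k}$ at space-time points $z_i=(t_i,x_i)$, for which we write
\[
 D_{ij}=1+|t_i-t_j|^{1/2}+|x_i-x_j| .
\]
The second is the transition probability $p_t^\ell$ of $k$ labelled particles.
These live on the set $\St^k$ of $k$-tuples of \emph{distinct} sites and jump from
$\x$ to $\sigma^e\x=(\sigma^ex_i)_{i\le k}$ at rate one for each bond $e$. Building
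on the three-dimensional work of Erhard and Hairer \cite{EH24}, which contains (b)
for $d\ge3$, Erhard, Hairer and Xu proved the following
\cite[Theorems 1.4, 2.1 and 3.1]{EHX25}.

\begin{theorem}[\cite{EH24,EHX25}]\label{thm:old}
{\rm(a)} On the two-dimensional torus, for initial data converging in $\cC^\eta$,
$\eta\in(0,1)$, the renormalised solutions converge in law in $\cC^{\bar\eta}$ for
all $\bar\eta<\eta$.

{\rm(b)} For the stationary process in $d\ge2$,
\begin{equation}\label{eq:cycle}
 \E_c\{\xi(z_i)\}_{i\le k}\le C\sum_\pi\prod_{i\le k}D_{\pi(i)\pi(i+1)}^{-d/2},
\end{equation}
where $\pi$ ranges over the permutations of $[k]=\{1,\dots,k\}$ and $\pi(k+1)=\pi(1)$.

{\rm(c)} For $\theta<1$, and $\x,\x'\in\St^k$ differing by one step of one particle,
\begin{equation}\label{eq:theta}
 |p_t^\ell(\x,\y)-p_t^\ell(\x',\y)|\le C(\theta,k,d)\,(\sqrt t+|\x-\y|+1)^{-kd-\theta}.
\end{equation}
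\end{theorem}

We improve each part. To define the limit of \eqref{eq:PAM} on the plane, let $u_0$
be a signed measure and let $u^\delta$ be the Feynman--Kac solution of
\[
 \partial_tu^\delta=\Delta u^\delta-(e^{\delta\Delta}Y+C^\delta)u^\delta,\qquad
 u^\delta(0)=e^{\delta\Delta}u_0,\qquad C^\delta=\frac{\chi}{8\pi}\log(1+1/\delta).
\]

\begin{theorem}\label{thm:PAM}
Let $u^N$ solve \eqref{eq:PAM} on all of $\eps\Z^2$. Assume that the measures
$\eps^2\sum_xu_0^N(x)\delta_x$ converge vaguely to $u_0$ and that
\begin{equation}\label{eq:data}
 \sup_N\sup_{y\in\R^2}\ \eps^2\sum_{|x-y|\le1}|u_0^N(x)|<\infty .
\end{equation}
Then $u(t,x)=\lim_{\delta\to0}u^\delta(t,x)$ exists in $L^2$ for $t>0$. For every
$\bar\eta<1$, $u^N$ converges in law to a continuous version of $u$ in
$\cC^{\bar\eta}_{\rm loc}((0,\infty)\times\R^2)$, and all joint moments
$\E\prod_iu^N(t_i,x_i)$ converge. If the $u_0^N$ are bounded in $\cC^\eta$,
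$\eta\in(0,1)$, the convergence also holds in
$\cC^{\bar\eta}_{\rm loc}([0,\infty)\times\R^2)$ for $\bar\eta<\eta$.
\end{theorem}

\begin{remark}
Dirac data are allowed. Let $P^\xi_t(x)$ be the probability, given $\xi$, that a walk
started at $0$ and killed at rate $\eps\xi$ is alive and at $x$ at time $t$. Then
$\eps^{-2}e^{(\rho/\eps-C_N)t}P^\xi_{t/\eps^2}(x/\eps)$ converges in law to the
solution with $u_0=\delta_0$. This is the planar version of a statement formulated
conditionally in the introduction of \cite{EH24}. We do not treat $\R^3$.
\end{remark}

For a symmetric array $D$ of positive numbers, set
$W(D)=\max_\cT\prod_{ij\in\cT}D_{ij}^{-d}$, where $\cT$ ranges over the trees with
vertex set $[k]$.

\begin{theorem}\label{thm:tree}
Let $d\ge1$, $k\ge2$ and $T>0$. There are $C,c>0$, depending only on $k,d,T$, with the
following property. Let $\xi$ start from any product measure $\nu$ on $\{0,1\}^\St$,
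for instance a deterministic configuration, and let $0\le t_i\le t_*\le Tn^2$. Then
\begin{equation}\label{eq:tree}
 \big|\E_c\{\xi(z_i)\}_{i\le k}\big|\le C\,W(D)
 \exp\Big(-c\,\frac{\max_{i,j}|x_i-x_j|}{\sqrt{1+t_*}}\Big).
\end{equation}
Conversely, if $\St=\Z^d$, $\nu=\nu_\rho$ with $\rho\le\rho_0(k,d)$, and
$|x_{i+1}-x_i|^2\le t_{i+1}-t_i$ for all $i<k$, then the cumulant is at least
$c\rho\,W(D)$.
\end{theorem}

\begin{remark}
This implies \eqref{eq:cycle}, now also for $d=1$ and out of equilibrium. Indeed, let
$\pi$ list the vertices of $\cT$ in depth-first order. The paths of $\cT$ from $\pi(i)$
to $\pi(i+1)$ cover each edge twice, so the triangle inequality gives
$\prod_iD_{\pi(i)\pi(i+1)}\le k^k\prod_{ij\in\cT}D_{ij}^2$. When all $D_{ij}$ are of
order $R$, the bound improves from $R^{-dk/2}$ to $R^{-d(k-1)}$. Thus \eqref{eq:cycle}
is not optimal in the parabolic regime for $k\ge3$, contrary to the expectation stated
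after Theorem 1.1 of \cite{EH24}. On the torus some restriction on $t_*$ is needed,
since the stationary covariance tends to $\chi n^{-d}$ at large times.
\end{remark}

Both theorems are deduced from the following gradient estimate. Define
\[
 H(t)=\sup_{k\ge1}\ \sup_{\x\in\St^k}\ \sup_e\ \sum_{\y\in\St^k}
 \Big(\sqrt{p_t^\ell(\x,\y)}-\sqrt{p_t^\ell(\sigma^e\x,\y)}\Big)^2 .
\]

\begin{theorem}\label{thm:grad}
{\rm(i)} There is an absolute constant $C_0$ such that $H(t)\le C_0/(1+t)$ for all $d$,
$n$ and $t\ge0$. In particular, for all $k$, $\x$ and $e$,
\begin{equation}\label{eq:TV}
 \sum_\y|p_t^\ell(\x,\y)-p_t^\ell(\sigma^e\x,\y)|\le2\sqrt{C_0/(1+t)} .
\end{equation}
On $\Z^d$ one has $\lim_{t\to\infty}tH(t)=1/4$.

{\rm(ii)} There are $C,c>0$, depending only on $k$ and $d$, such that for all $n,t,\x,\y,e$,
\begin{equation}\label{eq:grad}
 |p_t^\ell(\x,\y)-p_t^\ell(\sigma^e\x,\y)|\le\frac{C}{(1+t)^{(kd+1)/2}}
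 \exp\Big(-\frac{c\,|\x-\y|^2}{1+t+|\x-\y|}\Big).
\end{equation}
\end{theorem}

\begin{remark}
Part (ii) gives \eqref{eq:theta} with $\theta=1$, as guessed in
\cite[Remark 3.2]{EHX25}. No larger $\theta$ is possible: summing over $\y$ would bound
the left side of \eqref{eq:TV} by $Ct^{-\theta/2}$, whereas on $\Z^d$ the displaced
particle alone contributes $ct^{-1/2}$. The constant $1/4$ is the one obtained by
exchanging two neighbouring independent walkers.
\end{remark}

With constants depending on $k$, the spatially uniform part of \eqref{eq:grad} was proved
for $d=1$ by a coupling in \cite{EFX23}. For $d\ge3$ it follows from the comparison with
independent walks in \cite{EHX25}, which loses a logarithm in $d=2$. Gaussian bounds on
$p_t^\ell$ itself are due to Landim \cite{Lan05}. We label all sites at once and estimate
the entropy of the resulting permutation. The control of gradients by entropy increments
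comes from \cite{EK10,BDKY15}, and two-sided entropy estimates go back to Nash
\cite{Nas58}. The point here is that subadditivity of entropy and a two-particle
Cram\'er--Rao inequality give bounds that match up to an additive constant.

Multi-time moment bounds for $d=1$ appear in \cite{EFX23}. Bounding cumulants by maximal
spanning trees is the subject of F\'eray's work \cite{Fer16}, which covers the steady
state of the open one-dimensional process at a fixed time. Our starting point is the
recursion for conditional cumulants of \cite{LRV19,FGR20,FM20}, in Markovian form.
Theorem~\ref{thm:PAM} is proved without regularity structures. We replace the environment
by a Gaussian one in the Feynman--Kac formula, and then use a dyadic decomposition in the
spirit of Le Gall \cite{LG94}. Deya \cite{Dey26} recently combined the Feynman--Kac
formula, intersection estimates and hypercontractivity in a similar way for a
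one-dimensional polymer in a fractional Gaussian environment. For $d=1$ and a Poisson
field of independent walks, the scaling limit was found in \cite{SSSX20}.

\subsection{Structure of the article}
Section~\ref{s:tree} proves Theorem~\ref{thm:tree}, taking the gradient estimate for
granted. Section~\ref{s:PAM} deduces Theorem~\ref{thm:PAM}. The gradient estimate is
proved in Section~\ref{s:grad}, which is independent of the other two.

\subsection{Notation and function spaces}
We write $|\cdot|$ for Euclidean distance and $P_t=e^{tL}$. The positive constants $C,c$
may change from line to line and never depend on $n$ or $N$. Functions on $\eps\Z^2$ are
extended to $\R^2$ by bilinear interpolation. The space $\cC^\eta$ consists of bounded,
uniformly $\eta$-H\"older functions on $\R^2$. The space $\cC^\eta_{\rm loc}$ carries the
$\eta$-H\"older norms on compact sets for the parabolic distance $|t-s|^{1/2}+|x-y|$.

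\section{Proof of the cumulant bound}\label{s:tree}

It suffices to prove \eqref{eq:tree} on the torus. The case of $\Z^d$ then follows from
the graphical construction by taking $T=1$ and $n\to\infty$. Set
$G_t(x)=(1+t)^{-d/2}\exp(-c|x|/\sqrt{1+t})$. By Theorem~\ref{thm:grad}(ii) and
Lemma~\ref{lem:kernel} below, for $j\le k$, $\x,\y\in\St^j$ and $t\le Tn^2$,
\begin{equation}\label{eq:input}
 p_t^\ell(\x,\y)+\sqrt{1+t}\,|p_t^\ell(\sigma^e\x,\y)-p_t^\ell(\x,\y)|
 \le C\prod_{i\le j}G_t(x_i-y_i).
\end{equation}
We have $\sum_xG_t(x)\le C$. Also $G_s*G_t\le CG_{s+t}$ if $c$ is halved on the right:
half of each exponent gives the exponential factor by the triangle inequality, and the
other half is used to sum the kernel with the shorter time. This is applied a number of
times bounded in terms of $k$. Our estimates remain true when $c$ is decreased, so we do
not track its value.

\subsection{Expansion in forests}
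A \emph{forest} $\ff$ is a collection of rooted trees whose leaves are labelled
bijectively by $[k]$ and in which every inner vertex has at least two children. A tree may
consist of a single leaf. We write $\bar u$ for the parent of $u$, and $V_v$ for the set
consisting of $v$ and its descendants.

A leaf $i$ carries the point $(s_i,w_i)=z_i$. An inner vertex $v$ carries a time
$s_v\ge0$, not exceeding the times of its children, and a bond $e_v$, with a chosen
endpoint $w_v$. Integrals $\int d\mathbf s$ are over all such choices of inner times.
Define functions on $\{0,1\}^\St$ by
\[
 F_i(\eta)=\eta(x_i),\qquad F_v=\prod_{u:\,\bar u=v}\nabla_{e_v}P_{s_u-s_v}F_u .
\]

\begin{lemma}\label{lem:forest}
Writing $\E_c^\nu$ for joint cumulants under $\nu$,
\[
 \E_c\{\xi(z_i)\}_{i\le k}=\sum_\ff\int d\mathbf s\sum_{(e_v)}
 \E_c^\nu\{P_{s_r}F_r\}_{r\text{ root of }\ff}.
\]
\end{lemma}

\begin{proof}
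For $S\subset[k]$ and $s\le t_S:=\min_{i\in S}t_i$, let $\Phi^S_s(\eta)$ be the joint
cumulant of $\{\xi(z_i)\}_{i\in S}$ for the process started from $\eta$ at time $s$. The
corresponding logarithmic Laplace transform $\Psi_s$ satisfies
$-\partial_s\Psi=e^{-\Psi}Le^\Psi=\sum_e(e^{\nabla_e\Psi}-1)$. Differentiate once in each
Laplace variable at the origin. If $|S|\ge2$ then $\Phi^S_{t_S}=0$, because one of the
variables is deterministic. Hence
\[
 \Phi_s^S=\int_s^{t_S}P_{r-s}\sum_\pi\sum_e\prod_{B\in\pi}\nabla_e\Phi_r^B\,dr,
\]
where $\pi$ ranges over the partitions of $S$ into at least two blocks. Also
$\Phi_s^{\{i\}}=P_{t_i-s}F_i$. Iterating expresses $\Phi_0^S$ as a sum over trees with
leaf set $S$. Finally, by the law of total cumulance \cite{Bri69},
$\E_c\{\xi(z_i)\}_{i\le k}$ is the sum of $\E_c^\nu\{\Phi_0^B\}_{B\in\pi}$ over all
partitions $\pi$ of $[k]$.
\end{proof}

Let $\Gamma$ be a tree whose vertices are those of $\ff$ together with fewer than $k$
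auxiliary vertices $o$, each carrying the time $s_o=0$ and a site $w_o$. Call $\Gamma$
\emph{adapted} to $\ff$ if, for each inner vertex $v$, its restriction to $V_v$ consists
of trees on the sets $V_u$, $\bar u=v$, each joined to $v$ by exactly one edge. Put
\[
 \Sigma_\Gamma(\mathbf s)=\sum_{(w_a)_{a\notin[k]}}\ \prod_{ab\in\Gamma}G_{|s_a-s_b|}(w_a-w_b),
 \qquad
 \Lambda_\ff(\mathbf s)=\prod_{u\in\ff\text{ not a root}}(1+s_u-s_{\bar u})^{-1/2}.
\]

\begin{lemma}\label{lem:diagram}
One has
$|\E_c\{\xi(z_i)\}_{i\le k}|\le C\sum_\ff\sum_{\Gamma\text{ adapted}}
\int\Lambda_\ff(\mathbf s)\Sigma_\Gamma(\mathbf s)\,d\mathbf s$.
\end{lemma}

\begin{proof}
All functions involved have the form $F=\sum_{|A|\le k}\hat F(A)\eta_A$, with
$\eta_A=\prod_{x\in A}\eta(x)$. For a positive weight $\gamma$ with $\sum_x\gamma(x)\le C$
set $\|F\|_\gamma=\max_A|\hat F(A)|/\prod_{x\in A}\gamma(x)$. For $w\in e$ we claim that
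\begin{equation}\label{eq:norms}
\begin{gathered}
 \|FF'\|_\gamma\le C\|F\|_\gamma\|F'\|_\gamma,\qquad \|P_tF\|_{G_t*\gamma}\le C\|F\|_\gamma,\\
 \|\nabla_eP_tF\|_{G_t*\gamma+\one_e}\le C(1+t)^{-1/2}(G_t*\gamma)(w)\,\|F\|_\gamma .
\end{gathered}
\end{equation}
The first bound holds because $\eta_A\eta_B=\eta_{A\cup B}$ and $\gamma\le C$. The second
follows from \eqref{eq:input} and the duality relation
$\widehat{P_tF}(\{x_1,\dots,x_j\})=\sum_\y p_t^\ell(\x,\y)\hat F(\{y_1,\dots,y_j\})$.
For the third, note that $\widehat{\nabla_eF}(A)=\hat F(\sigma^eA)-\hat F(A)$ vanishes
unless $|A\cap e|=1$. Then use the gradient bound in \eqref{eq:input} and the fact that
$G_t*\gamma$ takes comparable values at the two ends of $e$.

For $s\le s_v$ let $\gamma_{v,s}(y)=\sum_{a\in V_v}G_{s_a-s}(y-w_a)$. If $\bar u=v$, then
$\gamma_{u,s_v}+\one_{e_v}\le C\gamma_{v,s_v}$. Induction on the tree, using
\eqref{eq:norms}, therefore gives
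\begin{equation}\label{eq:ind}
 \|P_{s_v-s}F_v\|_{\gamma_{v,s}}\le C\prod_{u\in V_v\setminus\{v\}}
 (1+s_u-s_{\bar u})^{-1/2}\,\gamma_{u,s_{\bar u}}(w_{\bar u}).
\end{equation}

Next consider $\E_c^\nu\{\eta_{A_j}\}_{j\le m}$, $m\le k$. It is bounded. Since $\nu$ is a
product measure, it vanishes unless $[m]$ lies in one component of the graph joining each
$j$ to the sites of $A_j$. In that case a minimal connected subgraph containing $[m]$ is a
bipartite tree $\mathcal B$ between $[m]$ and fewer than $m$ sites $w_o$, each of degree at
least two. Summing over the remaining elements of the sets $A_j$ gives, for any functions
$F^j$ and weights $\gamma^j$ as above,
\[
 |\E_c^\nu\{F^j\}_{j\le m}|\le C\prod_j\|F^j\|_{\gamma^j}
 \sum_{\mathcal B}\sum_{(w_o)}\prod_{jo\in\mathcal B}\gamma^j(w_o),
\]
where $\mathcal B$ now ranges over the finitely many shapes of such trees.

Apply this in Lemma~\ref{lem:forest} with the weights $\gamma_{r,0}$, insert
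\eqref{eq:ind}, and expand the sums defining the weights. Each factor
$\gamma_{u,s_{\bar u}}(w_{\bar u})$ produces one edge from $\bar u$ to $V_u$. Each factor
$\gamma_{r,0}(w_o)$ produces one edge from $o$ to $V_r$. These edges form an adapted tree.
\end{proof}

\subsection{Summation over space}
For a vertex $v$ of $\ff$, let $\bar t_v$ be the largest time of a leaf in $V_v$. If $v$ is
inner, put $R_v=(1+\bar t_v-s_v)^{1/2}$. Choose a leaf $i_v\in V_v$ with time $\bar t_v$ and
a leaf $j_v$ belonging to a different child of $v$, and put $D_v=D_{i_vj_v}$. Note that
$D_v$ does not depend on $\mathbf s$. The next lemma confines each $R_v$ to the scale $D_v$,
which is what excludes logarithmic corrections.

\begin{lemma}\label{lem:space}
If $\Gamma$ is adapted to $\ff$, then
\[
 \Sigma_\Gamma(\mathbf s)\le C\,W(D)\exp\Big(-c\,\frac{\max|x_i-x_j|}{\sqrt{1+t_*}}\Big)
 \prod_{v\text{ inner}}\Big(\frac{R_v}{D_v}\wedge\frac{D_v}{R_v}\Big)^{1/k}.
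\]
\end{lemma}

\begin{proof}
Give the edge $ab$ the length $l_{ab}=(1+|s_a-s_b|)^{1/2}$. For $i\ne j$ in $[k]$, let
$\varrho_{ij}$ be the largest length on the path of $\Gamma$ from $i$ to $j$. This is an
ultrametric. Put $K=\max_{i\ne j}|x_i-x_j|/\varrho_{ij}$. We first show that
\begin{equation}\label{eq:ultra}
 \Sigma_\Gamma\le Ce^{-cK}W(\varrho).
\end{equation}
For any choice of sites, $\sum_{ab}|w_a-w_b|/l_{ab}\ge K$. So half of the exponent of each
kernel supplies the factor $e^{-cK}$.

Now insert the edges of $\Gamma$ in order of increasing length. Call an edge \emph{critical}
if it joins two components that both meet $[k]$. There are $k-1$ critical edges. For each of
them pick $i,j\in[k]$ in the two components it joins. Its length is then $\varrho_{ij}$, and
the chosen pairs form a tree on $[k]$. Every path between two elements of $[k]$ contains a
critical edge, namely the last one inserted. Hence deleting the critical edges leaves $k$
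components, each containing exactly one element of $[k]$. Bound each critical kernel by
$l_{ab}^{-d}$, and sum the other kernels successively towards these elements. This proves
\eqref{eq:ultra}.

Fix $i\ne j$. Some tree attaining $W(\varrho)$ contains the edge $ij$. Indeed, in any optimal
tree the path from $i$ to $j$ has an edge with $\varrho$-value at least $\varrho_{ij}$, by
ultrametricity, and we may replace that edge by $ij$. Moreover $D\le C(1+K)\varrho$
entrywise. Using this on the other edges, we get
$W(\varrho)\le C(1+K)^{dk}(D_{ij}/\varrho_{ij})^dW(D)$. Using it again for the pair $ij$, and
absorbing powers of $1+K$ in the exponential, we obtain
\begin{equation}\label{eq:pair}
 \Sigma_\Gamma\le Ce^{-cK}W(D)\Big(\frac{\varrho_{ij}}{D_{ij}}\wedge
 \frac{D_{ij}}{\varrho_{ij}}\Big)\qquad\text{for all }i\ne j .
\end{equation}

Since $\Gamma$ is adapted, the path from $i_v$ to $j_v$ passes through $v$ and stays in $V_v$,
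where all times lie in $[s_v,\bar t_v]$. Hence $cR_v\le\varrho_{i_vj_v}\le R_v$. There are
fewer than $k$ inner vertices, and $\varrho\le\sqrt{1+t_*}$. The lemma follows by taking the
best pair in \eqref{eq:pair}.
\end{proof}

\subsection{Integration over time}
The optimal exponent in the gradient estimate is needed in the following lemma.

\begin{lemma}\label{lem:time}
For any numbers $b_v\ge1$ indexed by the inner vertices,
\[
 \int\Lambda_\ff(\mathbf s)\prod_v\one\{b_v\le R_v<2b_v\}\,d\mathbf s\le C .
\]
\end{lemma}

\begin{proof}
Define measures on $\R$ by $m_i=\delta_{t_i}$ for leaves and, for inner vertices,
\[
 m_v(ds)=\one\{b_v^2\le1+\bar t_v-s<4b_v^2\}\prod_{u:\,\bar u=v}g_u(s)\,ds,\qquad
 g_u(s)=\int_{s'\ge s}\frac{m_u(ds')}{\sqrt{1+s'-s}} .
\]
The integral in the statement is at most the product of the masses $m_r(\R)$ over the roots.
We show by induction that
\[
 m_v(\R)\le C,\qquad g_v(s)\le C(1+\bar t_v-s)^{-1/2}\one\{s\le\bar t_v\}.
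\]
This is clear for leaves. If $v$ is inner, one child $u$ has $\bar t_u=\bar t_v$ and contributes
at most $C/b_v$. Let $u'$ be another child, and bound any further factors by $C$. Then
\[
 m_v(ds)\le Cb_v^{-1}(\bar t_{u'}-s)^{-1/2}\,\one\{\bar t_v-4b_v^2\le s<\bar t_{u'}\}\,ds .
\]
As $\bar t_{u'}\le\bar t_v$, the mass is bounded. The identity
$\int_a^b[(s'-a)(b-s')]^{-1/2}ds'=\pi$ gives $g_v\le C/b_v$, which suffices when
$1+\bar t_v-s\le8b_v^2$. Otherwise $1+s'-s\ge\frac12(1+\bar t_v-s)$ on the support of $m_v$, and
the bound on the mass applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Insert Lemma~\ref{lem:space} in Lemma~\ref{lem:diagram}, split the integral according to the
dyadic scale $b_v$ of each $R_v$, and apply Lemma~\ref{lem:time}. The sum of
$(b/D_v\wedge D_v/b)^{1/k}$ over dyadic $b$ is bounded uniformly in $D_v$. This gives
\eqref{eq:tree}.

For the lower bound, note that under $\nu_\rho$ one has $\E\prod_{i\in S}\xi(z_i)=\E\rho^{n_S}$,
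where $n_S$ is the number of distinct stirring trajectories through the points $z_i$, $i\in S$.
The cumulant is therefore a polynomial in $\rho$ of degree at most $k$ without constant term. Its
linear coefficient is
\[
 \PP(n_{[k]}=1)=\prod_{i<k}p_{t_{i+1}-t_i}(x_{i+1}-x_i)
 \ge c\prod_{i<k}(1+t_{i+1}-t_i)^{-d/2}\ge c\,W(D),
\]
where $p_t$ is the heat kernel of $\Z^d$. The last step holds because the minimal spanning tree of
points on a line joins consecutive points. By \eqref{eq:tree} the polynomial is bounded by $CW(D)$
on $[0,1]$, and hence so are its coefficients. The linear term thus dominates for small $\rho$.
\end{proof}

\section{Proof of the scaling limit}\label{s:PAM}

We work on $\eps\Z^2$ with $N\ge1$, fix a time horizon $T$, and drop the superscript from $\zeta^N$
and $q^N$. By duality, $\E\zeta(s,x)\zeta(r,y)=\chi q_{|s-r|}(x-y)$. Write $Q_t=e^{t\Delta_N}$. For
$t$ in a bounded set and $j\in\{0,1\}$ we use the standard random walk bounds
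\begin{equation}\label{eq:heat}
 |\partial_t^jq_t(x)|\le\frac{Ce^{-c|x|}}{(t+\eps^2)^{1+j}},\qquad
 \eps^2\sum_w|q_t(x-w)-q_t(y-w)|\le C\Big(1\wedge\frac{|x-y|}{\sqrt t}\Big).
\end{equation}
By Theorem~\ref{thm:tree}, the cumulant of $j$ occupation variables at arbitrary sites and at times
$s_1/\eps^2,\dots,s_j/\eps^2$ is bounded by a multiple of
\[
 \Omega_j(s)=\sum_{\cT\text{ tree on }[j]}\ \prod_{ii'\in\cT}(1+\eps^{-2}|s_i-s_{i'}|)^{-1}.
\]
For an interval $J$ of length $\tau\le T$, integrating leaf by leaf gives
\begin{equation}\label{eq:Omega}
 \int_{J^j}\Omega_j(s)\,ds\le C\tau\,(\tau\wedge\eps^2N)^{j-1}.
\end{equation}

\subsection{Comparison with a Gaussian environment}

\begin{proposition}\label{prop:gauss}
Let $Z=\int_0^T\sum_x\psi_s(x)\zeta(s,x)\,ds$, where $\psi$ is deterministic and
$\sup_s\sum_x|\psi_s(x)|\le B$. Then $\Var Z\le CN$ and
\[
 \E e^Z=\big(1+O(\eps^{1/2})\big)\exp\big(\tfrac12\Var Z\big),
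\]
with constants depending only on $B$ and $T$.
\end{proposition}

\begin{proof}
The variance bound follows from \eqref{eq:heat}. Let
$\phi_s=\eps^{-1}\int_s^TQ_{r-s}\psi_r\,dr$. By \eqref{eq:heat} and the semigroup property,
\begin{equation}\label{eq:phi}
\begin{gathered}
 \|\phi_s\|_\infty\le C\eps N,\qquad
 \sum_x\phi_0(x)^2\le C\iint_{[0,T]^2}\frac{dr\,dr'}{r+r'}\le C,\\
 \eps^{-2}\sum_{\{x,y\}}(\phi_s(x)-\phi_s(y))^2=-\sum_x\phi_s(x)\Delta_N\phi_s(x)
 \le C\iint_{[0,T]^2}\frac{dr\,dr'}{(r+r'+\eps^2)^2}\le CN,
\end{gathered}
\end{equation}
where $\{x,y\}$ ranges over bonds. Write $\eta_s(x)=\xi(s/\eps^2,x/\eps)$ and
$\Phi_s=\sum_x\phi_s(x)(\eta_s(x)-\rho)$. Dynkin's formula gives $Z=\Phi_0+M_T$ for a martingale $M$
started at $0$. Moreover $\exp(M_T-A)$ has mean one given $\eta_0$, where
\[
 A=\eps^{-2}\int_0^T\sum_e\big(e^{\nabla_e\Phi_s}-1-\nabla_e\Phi_s\big)\,ds .
\]
All these variables are bounded for fixed $N$, since $\phi_s$ is summable. From \eqref{eq:phi} we get
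$0\le A\le CN$ and
\[
 \E A=\tfrac12\E M_T^2+O(\eps N^2),\qquad \log\E e^{\Phi_0}=\tfrac12\Var\Phi_0+O(\eps N).
\]
Therefore
\begin{equation}\label{eq:mart}
 \E e^{Z-(A-\E A)}=\exp\big(\tfrac12\Var Z+O(\eps N^2)\big).
\end{equation}
The same argument applied to $2Z$ shows that $\E e^{2Z}\le e^{CN}$.

It remains to show that $A$ is concentrated. It has the form
$\int_0^T\sum_{x,y}a_s(x,y)\eta_s(x)(1-\eta_s(y))\,ds$, with $\sum_{x,y}|a_s(x,y)|\le CN$. By the
Leonov--Shiryaev formula \cite{LS59}, a joint cumulant of $j$ products is a sum of products of
cumulants of their factors, taken over those partitions of the factors which connect the $j$ groups.
Bound each block by Theorem~\ref{thm:tree}. The resulting trees project to a connected graph on $[j]$,
so each term is at most $C\Omega_j$. By \eqref{eq:Omega}, for $j\ge2$ the $j$th cumulant of $A$ is at
most $CN^j(\eps^2N)^{j-1}\le C(\eps N^2)^j$ in absolute value.

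Hence $\|A-\E A\|_{L^j}\le C_j\eps N^2$ for every $j$. The event $\{|A-\E A|>\eps^{1/2}\}$ thus has
probability $O(\eps^R)$ for every $R$. By Cauchy--Schwarz it contributes $O(\eps)$ both to $\E e^Z$ and
to the left side of \eqref{eq:mart}. On its complement the two integrands have ratio $1+O(\eps^{1/2})$.
\end{proof}

\subsection{Intersection functionals of random walks}
Fix $t\le T$ and $x\in\eps\Z^2$. Let $(X_s)_{s\in[0,t]}$ be the walk with generator $\Delta_N$, run
backwards in time from $X_t=x$. Let $X'$ be an independent copy, and write $\bE$ for expectation over
the walks. For $\lambda=(J,\delta)$, with $J\subset[0,t]$ an interval and $\delta\in[0,1]$, put
\[
 Z_\lambda(X)=\int_J(Q_\delta\zeta)(s,X_s)\,ds,\qquad
 C_N^\delta=\chi\int_0^1q_{2s+2\delta}(0)\,ds,\qquad
 \cE_\lambda=e^{-Z_\lambda-C_N^\delta|J|}.
\]
For $\mu=(J',\delta')$ and fixed paths, define
\begin{gather*}
 S_\lambda(X)=\tfrac12\Var Z_\lambda(X)-C_N^\delta|J|,\\
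 I_{\lambda\mu}(X,X')=\Cov(Z_\lambda(X),Z_\mu(X'))
 =\chi\int_J\int_{J'}q_{|s-r|+\delta+\delta'}(X_s-X'_r)\,dr\,ds .
\end{gather*}

\begin{lemma}\label{lem:paths}
Under $\bE$, the exponential moments of any given order of $|S_\lambda|$ and $I_{\lambda\mu}$ are
bounded uniformly in $N,t,x,\lambda,\mu$. Let $\alpha\in(0,\frac12)$ and $j\ge1$. If $\lambda=(J,0)$ is
replaced by $(\tilde J,0)$, with $\tilde J\subset J$ and $|J\setminus\tilde J|=\tau$, then $S_\lambda$
and $I_{\lambda\mu}$ change by at most $C\tau^{2\alpha}$ in $L^j(\bE)$. If it is replaced by
$(J,\delta)$, they change by at most $C\delta^{1/4}$.
\end{lemma}

\begin{proof}
For $b\in[0,2]$, let $k_b(s,r)$ denote either
\[
 q_{|s-r|+b}(X_s-X'_r)\qquad\text{or}\qquad q_{|s-r|+b}(X_s-X_r)-q_{2|s-r|+b}(0).
\]
For a measurable set $O\subset[0,t]^2$ and dyadic $h\le2T$, let $\Theta_h$ be the integral of $k_b$ over
$O\cap\{h/2<|s-r|\le h\}$. On this set $|k_b|\le C/h$ and $|\partial_bk_b|\le C/h^2$. We claim that
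\begin{equation}\label{eq:azuma}
 \|\Theta_h\|_{L^j(\bE)}\le C\sqrt j\,h^{1/3}\qquad\text{for all }j\ge1 .
\end{equation}
Reverse time, so that the walks are Markov for their natural filtration $(\cF_s)$. Let $\Theta_{h,i}$ be
the contribution of $s\wedge r\in[ih,(i+1)h)$. It is $\cF_{(i+2)h}$-measurable and bounded by $Ch$. For
$i'\ge i$,
\[
 |\bE[\Theta_{h,i'}\,|\,\cF_{ih}]|\le Ch/(1+i'-i).
\]
For the first kernel this follows from the semigroup property and \eqref{eq:heat}. For the second the
left side vanishes, by independence of increments. Thus
$\bE[\Theta_h\,|\,\cF_{ih}]=\sum_{i'\le i-2}\Theta_{h,i'}+O(h\log(2+1/h))$. This martingale has $O(1/h)$
steps, and its initial value and increments are $O(h\log(2+1/h))$. Azuma's inequality gives
\eqref{eq:azuma}.

Summing \eqref{eq:azuma} over $h$ shows that $\int_Ok_b$ is uniformly sub-Gaussian. Removing a set of
length $\tau$ from the range of $s$ or $r$ changes $\Theta_h$ by at most $C\tau$. It therefore changes
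$\int_Ok_b$ in $L^j$ by at most $C\sum_h(\tau\wedge h^{1/3})\le C\tau^{2\alpha}$. Changing $b$ by at most
$2\delta$ changes it by at most $C\sum_h(\delta h^{-1}\wedge h^{1/3})\le C\delta^{1/4}$.

This proves the assertions for $I_{\lambda\mu}$ and for $S_\lambda-\bE S_\lambda$. Finally,
\[
 \bE S_\lambda=-\chi\int_0^1(r\wedge|J|)\,q_{2r+2\delta}(0)\,dr
 +\chi\int_1^\infty(|J|-r)_+\,q_{2r+2\delta}(0)\,dr .
\]
By \eqref{eq:heat} this is bounded, and the two replacements change it by $O(\tau\log(2+1/\tau))$ and
$O(\delta\log(2/\delta))$ respectively.
\end{proof}

For a function $g$ of the path, put $U_\lambda(g)=\bE[\cE_\lambda\,g]$, and abbreviate $(J,0)$ to $J$.
Below, $\|U\|_m$ is a norm with respect to the environment and $\|g\|_a$ is a norm with respect to the
walk.

\begin{proposition}\label{prop:moments}
Let $a>1$, $\alpha\in(0,\frac12)$, and let $m\ge2$ be even. Let $\tilde J\subset J$ be intervals such that
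$J\setminus\tilde J$ is an interval of length $\tau$. Then
\begin{align}
 \|U_\lambda(g)\|_m&\le C\|g\|_a,\label{eq:U1}\\
 \|U_J(g)-U_{\tilde J}(g)\|_m&\le C\tau^\alpha\|g\|_a,\label{eq:U2}\\
 \|U_J(g)-U_{(J,\delta)}(g)\|_2&\le C(\delta^{1/8}+\eps^{1/4})\|g\|_a.\label{eq:U3}
\end{align}
\end{proposition}

\begin{proof}
For any paths $X^1,\dots,X^m$, Proposition~\ref{prop:gauss} gives
\[
 \E\prod_{i\le m}\cE_{\lambda_i}(X^i)=(1+O(\eps^{1/2}))
 \exp\Big(\sum_iS_{\lambda_i}(X^i)+\sum_{i<j}I_{\lambda_i\lambda_j}(X^i,X^j)\Big).
\]
Average over independent walks. H\"older's inequality and Lemma~\ref{lem:paths} yield \eqref{eq:U1}. Let
$\hat U$ and $\hat Z$ be defined using a centred Gaussian field with the covariance of $\zeta$. For this
field the last display holds with no error term. Expanding the $m$th power therefore gives
\begin{equation}\label{eq:transfer}
 \|U_\lambda(g)-U_{\lambda'}(g)\|_m\le\|\hat U_\lambda(g)-\hat U_{\lambda'}(g)\|_m+C\eps^{1/(2m)}\|g\|_a .
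\end{equation}

Write ${:}e^{G}{:}=e^{G-\Var G/2}$ for a centred Gaussian $G$, so that
$\hat U_\lambda(g)=\bE[g\,e^{S_\lambda}\,{:}e^{-\hat Z_\lambda}{:}]$. By Nelson's theorem \cite{Nel73}, the
Ornstein--Uhlenbeck operator sending ${:}e^{\sqrt{m-1}\,G}{:}$ to ${:}e^G{:}$ is a contraction from $L^2$ to
$L^m$. Hence
\[
 \|\hat U_\lambda(g)-\hat U_{\lambda'}(g)\|_m^2\le
 \bE\Big[g(X)g(X')\sum_{\mu,\mu'\in\{\lambda,\lambda'\}}\pm\,
 e^{S_\mu(X)+S_{\mu'}(X')+(m-1)I_{\mu\mu'}(X,X')}\Big],
\]
with the plus sign when $\mu=\mu'$. Use $|e^v-e^w|\le|v-w|(e^v+e^w)$, H\"older's inequality and
Lemma~\ref{lem:paths}. The right side is then at most $C\tau^{2\alpha}\|g\|_a^2$ in the case of
\eqref{eq:U2}, and at most $C\delta^{1/4}\|g\|_a^2$ in the case of \eqref{eq:U3}. With \eqref{eq:transfer},
this proves \eqref{eq:U3}, and it proves \eqref{eq:U2} when $\tau\ge\eps^{1/m}$.

Suppose that $\tau<\eps^{1/m}$, so that $N\le C\log(1/\tau)$. Fix the path and put $Z=Z_{J\setminus\tilde J}$.
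By \eqref{eq:Omega}, for $j\ge2$ its $j$th cumulant is bounded by
$C\eps^{-j}\tau(\tau\wedge\eps^2N)^{j-1}\le C(N\tau)^{j/2}$. So the event $\mathcal A=\{|Z|>\tau^\alpha\}$ has
probability $O(\tau^R)$ for every $R$. Since $C_N\tau\le C\tau^\alpha$,
\[
 |\cE_J-\cE_{\tilde J}|\le C\tau^\alpha\cE_{\tilde J}+(\cE_J+\cE_{\tilde J})\one_{\mathcal A}.
\]
The first term is handled by \eqref{eq:U1}, applied to $|g|$. By Proposition~\ref{prop:gauss},
$\|\cE_J+\cE_{\tilde J}\|_{2m}\le e^{CN}\le\tau^{-C}$. So the second term has $L^m$ norm $O(\tau)$, uniformly
in the path.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:PAM}}
Fix $t_0>0$, $\beta\in(0,\frac12)$ and an even $m$. Choose $a>1$ so that $\kappa=1-1/a$ satisfies $\kappa<1/8$
and $\alpha:=\beta+\kappa<1/2$. Let $t\in[t_0,T]$.

\smallskip\noindent\emph{Step 1: the initial layer.}
Let $f$ be $u_0^N$ or $Q_\delta u_0^N$, with $\delta\le1$. By \eqref{eq:data} and \eqref{eq:heat},
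$Q_\sigma|f|\le C/\sigma$ and $|\partial_\sigma Q_\sigma f|\le C/\sigma^2$ for bounded $\sigma$. Put
$g_\sigma=(Q_\sigma f)(X_\sigma)$. The solution with initial condition $f$ equals $U_{[0,t]}(g_0)$ at $(t,x)$.
By the Markov property, $U_J(g_0)=U_J(g_\sigma)$ when $J\subset[\sigma,t]$. Furthermore
\[
 \|g_\sigma\|_a^a\le\|Q_\sigma f\|_\infty^{a-1}\,Q_t|f|(x),\qquad\text{so that}\qquad
 \|g_\sigma\|_a\le C\sigma^{-\kappa}.
\]
Apply \eqref{eq:U2} to remove the intervals $[2^{-j-1}\sigma,2^{-j}\sigma]$, and sum over $j\ge0$. This gives
\begin{equation}\label{eq:layer}
 \|U_{[0,t']}(g_0)-U_{[\sigma,t']}(g_\sigma)\|_m\le C\sigma^\beta,\qquad0<\sigma\le t/2\le t'\le t .
\end{equation}
Taking $\sigma=t/2$ and using \eqref{eq:U1}, we get $\|u^N(t,x)\|_m\le C$. Next take $\sigma=\tau$ and
$t'\in\{t,t-\tau\}$, and use \eqref{eq:U2} once more. This yields
\begin{equation}\label{eq:onestep}
 \sup_x\|u^N(t,x)-Q_\tau u^N(t-\tau,x)\|_m\le C\tau^\beta,\qquad\tau\le t/2 .
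\end{equation}
For uniformly bounded data, \eqref{eq:U2} gives \eqref{eq:onestep} directly for all $\tau\le t\le T$.

\smallskip\noindent\emph{Step 2: tightness.}
Let $v_\tau=Q_\tau u^N(t-\tau)$. Then $v_\tau-v_{2\tau}=Q_\tau[u^N(t-\tau)-Q_\tau u^N(t-2\tau)]$. Write $u^N(t)$
as $v_{t/2}$ plus the sum of these differences over $\tau=2^{-j}t$, $j\ge2$. By \eqref{eq:heat} and Step~1
(with $t_0/2$ in place of $t_0$), for $|x-y|\le1$,
\[
 \|u^N(t,x)-u^N(t,y)\|_m\le C|x-y|+C\sum_\tau\tau^\beta\Big(1\wedge\frac{|x-y|}{\sqrt\tau}\Big)
 \le C|x-y|^{2\beta}.
\]
For $|x-y|>1$ the last bound follows from boundedness. The walk has mean square displacement $4\tau$ in time
$\tau$, so \eqref{eq:onestep} now gives $\|u^N(t,x)-u^N(t-\tau,x)\|_m\le C\tau^\beta$. These bounds survive
bilinear interpolation. Since $m$ and $\beta$ are arbitrary, Kolmogorov's criterion gives tightness in
$\cC^{\bar\eta}_{\rm loc}((0,\infty)\times\R^2)$ for all $\bar\eta<1$.

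For data bounded in $\cC^\eta$, start the telescoping sum at $v_t=Q_tu_0^N$, which is bounded in $\cC^\eta$. The
same bounds then hold down to $t=0$, with $2\beta=\eta$. In this case $u_0^N\to u_0$ locally uniformly, by the
Arzel\`a--Ascoli theorem.

\smallskip\noindent\emph{Step 3: mollification.}
Let $u^{N,\delta}(t,x)=U_{([0,t],\delta)}\big((Q_\delta u_0^N)(X_0)\big)$. By \eqref{eq:layer} and \eqref{eq:U1},
replacing $u_0^N$ by $Q_\delta u_0^N$ changes $u^N(t,x)$ in $L^2$ by at most $C(\sigma^\beta+\delta\sigma^{-2})$.
By \eqref{eq:U3}, mollifying the potential then costs at most $C(\delta^{1/8}+\eps^{1/4})\delta^{-\kappa}$.
Choosing $\sigma=\delta^{1/3}$, we obtain
\begin{equation}\label{eq:moll}
 \lim_{\delta\to0}\limsup_{N\to\infty}\sup_x\|u^N(t,x)-u^{N,\delta}(t,x)\|_2=0 .
\end{equation}

\smallskip\noindent\emph{Step 4: identification of the limit.}
Fix finitely many triples $(t,x,\delta)$ with $t,\delta>0$, and lattice points $x_N\to x$. We show that the
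variables $u^{N,\delta}(t,x_N)$ converge jointly in law to the $u^\delta(t,x)$. In both the discrete and the
continuous Feynman--Kac formula, replace $\bE$ by an average over $R$ independent paths. As
$\Var Z_{([0,t],\delta)}\le C_\delta$, Proposition~\ref{prop:gauss} bounds the $L^2$ error by $C_\delta R^{-1/2}$,
uniformly in $N$.

For fixed $R$, couple the walks so that they converge uniformly to Brownian paths, almost surely, and condition
on them. By the local central limit theorem, \eqref{eq:heat} and \eqref{eq:data}, we have $C_N^\delta\to C^\delta$
and $Q_\delta u_0^N\to e^{\delta\Delta}u_0$ locally uniformly. Likewise the covariances of the variables
$Z_{([0,t],\delta)}$ converge to those of the integrals of $e^{\delta\Delta}Y$ along the Brownian paths. By
Proposition~\ref{prop:gauss}, their joint Laplace transform converges to the Gaussian one. This proves the claim.

Fatou's lemma and \eqref{eq:moll} now show that $u^\delta(t,x)$ is Cauchy in $L^2$. Using \eqref{eq:moll} again,
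the finite-dimensional distributions of $u^N$ converge to those of the limit $u$. Step~2 upgrades this to
convergence in H\"older spaces, and the bounds of Step~1 give convergence of the moments. \qed

\section{Gradient estimate}\label{s:grad}

Put $r_t=\sqrt{1+t}\wedge n$. Hellinger distances decrease under Markov kernels, so $H$ is non-increasing. Also
$H\le2$.

\subsection{Proof of Theorem~\ref{thm:grad}(i)}
In this subsection all constants are absolute. The proof rests on two matching bounds.

\begin{lemma}\label{lem:upper}
For all $t\ge0$, $\int_0^tH(s)\,ds\le\frac12\log r_t+C$.
\end{lemma}

\begin{lemma}\label{lem:lower}
For $1\le t\le n^2$, $H(t)\ge\frac1{4t}-C(t^{-3/2}+n^{-2})$.
\end{lemma}

Together they give $\int_0^tH=\frac12\log r_t+O(1)$ for all $t\ge0$. Hence
\[
 \tfrac t2H(t)\le\int_{t/2}^tH(s)\,ds\le C,
\]
which is the bound on $H$. The estimate \eqref{eq:TV} follows by Cauchy--Schwarz.

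On $\Z^d$, the function $H(t)-\frac1{4t}+Ct^{-3/2}$ is non-negative and integrable on $[1,\infty)$. Therefore
$\int_t^{at}H\to\frac14\log a$ for every $a>1$. This integral lies between $(a-1)tH(at)$ and $(a-1)tH(t)$.
Letting $t\to\infty$ and then $a\downarrow1$ gives $tH(t)\to1/4$.

\subsubsection{Entropy of the stirring permutation}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Let $n<\infty$. Let $\omega_t$ be the permutation of $\St$ obtained by composing the transpositions that occur up
to time $t$, and let $\mu_t$ be its law. The measures $p_t^\ell(\x,\cdot)$ and $p_t^\ell(\sigma^e\x,\cdot)$ are
the images of the laws of $\omega_t$ and $\omega_t\sigma^e$ under the map $\omega\mapsto\omega\x$. This map is a
bijection when $k=n^d$. Since the automorphisms of the torus act transitively on its bonds, it follows that
\[
 H(t)=\sum_\omega\Big(\sqrt{\mu_t(\omega\sigma^e)}-\sqrt{\mu_t(\omega)}\Big)^2
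 \qquad\text{for each of the $dn^d$ bonds }e .
\]
Let $\Ent$ denote Shannon entropy. We have
$\partial_t\mu_t(\omega)=\sum_e[\mu_t(\omega\sigma^e)-\mu_t(\omega)]$ and
$(a-b)\log(a/b)\ge4(\sqrt a-\sqrt b)^2$. Hence, for $t>0$,
\[
 \frac d{dt}\Ent(\mu_t)=\frac12\sum_e\sum_\omega[\mu_t(\omega\sigma^e)-\mu_t(\omega)]
 \log\frac{\mu_t(\omega\sigma^e)}{\mu_t(\omega)}\ge2dn^dH(t).
\]
On the other hand, $\omega_t$ is determined by the $dn^d$ coordinates of the points $\omega_t(x)$. Each coordinate
is the reduction modulo $n$ of an integer-valued variable of variance $2t$, so its entropy is at most
$\log r_t+C$. By subadditivity, $\Ent(\mu_t)\le dn^d(\log r_t+C)$. Since $\Ent(\mu_0)=0$, the lemma follows on the
torus.

As $n\to\infty$, the transition probabilities converge pointwise to those on $\Z^d$. Fatou's lemma, applied to the
sum over $\y$ and then to the time integral, gives the case $n=\infty$.
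\end{proof}

\subsubsection{A Cram\'er--Rao bound for two particles}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Let $\mathrm e_1$ be the first unit vector and let $x^1$ denote the first coordinate of $x$. On the torus, take
$x^1\in\{0,\dots,n-1\}$ and set
\[
 \vartheta=2\pi/n,\qquad\varphi(x)=\vartheta^{-1}\sin(\vartheta x^1),\qquad g(x)=x^1(n-x^1)/n .
\]
On $\Z^d$, set $\vartheta=0$, $\varphi(x)=x^1$ and $g(x)=|x^1|$. In both cases $\Delta\varphi=-\lambda\varphi$
with $0\le\lambda\le\vartheta^2$, and $\Delta g\ge-2/n$.

Start two labelled particles $\mathbf X_t$ from $\x=(0,\mathrm e_1)$, and let $e$ be the bond between them. Put
$f(\y)=\varphi(y_2)-\varphi(y_1)$. Starting from $\sigma^e\x$ instead changes the sign of $f(\mathbf X_t)$. Write
$p=p_t^\ell(\x,\cdot)$ and $p'=p_t^\ell(\sigma^e\x,\cdot)$. By Cauchy--Schwarz,
\[
 4\big(\E f(\mathbf X_t)\big)^2=\Big(\sum(p-p')f\Big)^2\le H(t)\sum(\sqrt p+\sqrt{p'})^2f^2
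 \le4H(t)\,\E f(\mathbf X_t)^2 .
\]
Each particle is a simple random walk, so
$(\E f(\mathbf X_t))^2=e^{-2\lambda t}\varphi(\mathrm e_1)^2\ge1-Ct/n^2$ for $t\ge1$. It therefore suffices to
prove that
\begin{equation}\label{eq:variance}
 \E f(\mathbf X_t)^2\le4t+C\sqrt t,\qquad1\le t\le n^2 .
\end{equation}

Let $\Xi_t$ be the position of the second particle relative to the first. If $\Xi_t\ne\pm\mathrm e_1$, at most four
bonds change $f$, each by at most $1$. Otherwise two bonds change it by at most $1$ and one by at most $2$. Since
$f$ is an eigenfunction with eigenvalue $-\lambda\le0$,
\[
 \frac d{dt}\E f(\mathbf X_t)^2\le4+2\PP(\Xi_t=\pm\mathrm e_1).
\]
The process $\Xi$ jumps to each neighbour at rate $2$, except that a jump to $0$ is replaced by the jump
$x\mapsto-x$ at rate $1$. As $g$ is even and non-negative, with $g(0)=0$ and $g(\mathrm e_1)\ge1/2$,
\[
 \frac d{dt}\E g(\Xi_t)\ge\PP(\Xi_t=\pm\mathrm e_1)-4/n .
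\]
Finally $\E g(\Xi_t)\le1+2\sqrt{2t}$. Thus $\int_0^t\PP(\Xi_s=\pm\mathrm e_1)\,ds\le C\sqrt t$ for $1\le t\le n^2$,
and \eqref{eq:variance} follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:grad}(ii)}
Constants now depend on $k$ and $d$. If $\max_i|x_i-x_i'|\le r$, then $\x'$ can be reached from $\x$ by at most
$Cr$ bond transpositions. To see this, put the particles in place one at a time, transposing the current and the
target site. Such a move does not disturb particles already placed, and it at most doubles the largest distance to
a target. Moreover, a transposition at graph distance $j$ is a product of $2j-1$ bond transpositions. Hence
\eqref{eq:TV} gives
\begin{equation}\label{eq:lip}
 \sum_\y|p_t^\ell(\x,\y)-p_t^\ell(\x',\y)|\le\frac{C|\x-\x'|}{\sqrt{1+t}} .
\end{equation}

We first deduce a version of the bound of \cite{Lan05} that is uniform over all tori and all times.

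\begin{lemma}\label{lem:kernel}
One has $p_t^\ell(\x,\y)\le Cr_t^{-kd}\exp\big(-c|\x-\y|^2/(1+t+|\x-\y|)\big)$.
\end{lemma}

\begin{proof}
Let $M_t=\sup_{\x,\y}p_t^\ell(\x,\y)$ and $\delta\in(0,1)$. By \eqref{eq:lip} and the semigroup property,
$p_{2t}^\ell(\x,\y)\le p_{2t}^\ell(\x',\y)+C\delta M_t$ whenever $|\x-\x'|\le\delta r_t$. There are at least
$c(\delta r_t)^{kd}$ such $\x'$, and $p^\ell$ is symmetric. Averaging over $\x'$ gives
$M_{2t}\le C(\delta r_t)^{-kd}+C\delta M_t$. For $\delta$ small and fixed this implies
$r_{2t}^{kd}M_{2t}\le C+\frac12r_t^{kd}M_t$. Since $M_t\le1$, iteration gives $M_t\le Cr_t^{-kd}$.

In the sum $p_t^\ell(\x,\y)=\sum_\z p^\ell_{t/2}(\x,\z)p^\ell_{t/2}(\y,\z)$, every $\z$ lies at distance at least
$|\x-\y|/2$ from $\x$ or from $\y$. Bound the other factor by $M_{t/2}$. What remains is the probability of a
displacement of at least $|\x-\y|/2$. Each particle is a simple random walk, so Bernstein's inequality gives the
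exponential factor.
\end{proof}

By the semigroup property and Cauchy--Schwarz,
\begin{align*}
 |p_{2t}^\ell(\x,\y)-p_{2t}^\ell(\sigma^e\x,\y)|^2
 &\le H(t)\sum_\z\Big(\sqrt{p_t^\ell(\x,\z)}+\sqrt{p_t^\ell(\sigma^e\x,\z)}\Big)^2p_t^\ell(\z,\y)^2\\
 &\le2H(t)\,M_t\,\big[p_{2t}^\ell(\x,\y)+p_{2t}^\ell(\sigma^e\x,\y)\big].
\end{align*}
With part (i) and Lemma~\ref{lem:kernel}, this proves \eqref{eq:grad} for $t\le4n^2$, and in particular on $\Z^d$.

It remains to treat $t>4n^2$ on the torus, where the exponential in \eqref{eq:grad} is bounded below. By
\eqref{eq:lip}, running the semigroup for a time $Cn^2$ halves the oscillation of any function on $\St^k$. Since
$M_{n^2}\le Cn^{-kd}$, the oscillation of $p^\ell_{t/2}(\cdot,\y)$ is at most
$Cn^{-kd}e^{-ct/n^2}\le Ct^{-kd/2}$. Applying \eqref{eq:TV} over the remaining time $t/2$ gives the further factor
$Ct^{-1/2}$. \qed

\end{document}
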